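\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\title{Exponent pairs for $GL(2)$ $L$-functions in the depth aspect and the $t$-aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\begin{document}

\maketitle

\begin{abstract}
We show that every exponent pair for ordinary exponential sums produces a bound for twisted sums of Hecke eigenvalues. This holds for holomorphic and Maa\ss\ newforms of any level, both for twists by characters of prime power conductor $q$ and in the $t$-aspect. The trivial pair corresponds to the Weyl bound, and the other pairs go beyond it to the right of the critical line. For example, $L(\frac{9}{14},\chi\otimes f)\ll q^{\frac{3}{14}+\epsilon}$ and $L(\frac{11}{19},\chi\otimes f)\ll q^{\frac{5}{19}+\epsilon}$. These exponents are exactly twice those which the theorems of Hardy--Littlewood and of van der Corput give for the Riemann zeta function.
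\end{abstract}

\tableofcontents

\section{Introduction}

For $L$-functions of degree one, the Weyl bound is the first in a long sequence of estimates, organized by the theory of exponent pairs. In this paper we construct such a sequence in degree two. We begin by recalling what is known.

The classical methods for exponential sums give
\begin{equation}
\zeta(\tfrac12+it)\ll t^{\frac16+\epsilon},\qquad \zeta(\tfrac34+it)\ll t^{\frac1{16}+\epsilon},\qquad \zeta(\tfrac57+it)\ll t^{\frac1{14}+\epsilon} \label{eq:zeta}
\end{equation}
for $t\geq 2$, see \cite[Chapter~V]{Ti86}. The first two bounds are due to Hardy and Littlewood, and the third is due to van der Corput. The second and the third reflect additional cancellation in short sums, and they do not follow from the first by convexity. Many more exponent pairs have been found since, such as the one of Bourgain \cite{Bo17}. Mili\'cevi\'c \cite{Mi16} built a parallel theory for the depth aspect, in which $n^{it}$ is replaced by a character whose conductor $q$ is a large power of a fixed prime $p$.

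Now let $f$ be a cuspidal newform with normalized Hecke eigenvalues $\lambda(m)$. The counterpart of the first bound in \eqref{eq:zeta} is
\begin{equation}
L(\tfrac12+it,f)\ll_{f,\epsilon}(1+\abs{t})^{\frac13+\epsilon}. \label{eq:weyl_t}
\end{equation}
It goes back to Good \cite{Go82} and Jutila \cite{Ju87} for level one. For general level see \cite{BMN19} and \cite{Ag20}. In the depth aspect one has
\begin{equation}
L(\tfrac12+it,\chi\otimes f)\ll_{f,p,\epsilon}(1+\abs{t})^{\frac52}q^{\frac13+\epsilon} \label{eq:weyl_q}
\end{equation}
for odd $p$. This was proved by Blomer and Mili\'cevi\'c \cite{BM15} for level one, and by Assing \cite[Theorem~1.1]{As18} for any level prime to $p$. In terms of coefficients, these results say that a smooth twisted sum of length $M$ is $O(M^{\frac12}q^{\frac13+\epsilon})$. This is trivial for $M\leq q^{\frac23}$.

Three papers that go further are closest to ours. Holowinsky, Munshi and Qi \cite{HMQ} obtained cancellation in the $t$-aspect, and for some other phases, in sums shorter than $t^{\frac23}$. In the depth aspect, Ghosh and Mallesham \cite{GM} proved the bound $M^{\frac59}q^{\frac{13}{45}+\epsilon}$ for $q^{\frac{13}{20}}\leq M\leq q^{\frac45}$. Finally, Holowinsky, Munshi, Sharma and Streipel \cite{HMSS} lowered the exponent in \eqref{eq:weyl_t} to $\frac13-\frac1{174}$ for level one.

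Our main result is a general transfer from degree one to degree two. To a pair $(\kappa,\nu)$ with $0\leq\kappa\leq\frac12\leq\nu\leq1$ we attach the numbers
\begin{equation}
\sigma=\frac{4+2\kappa-\nu}{6+2\kappa}\qquad\text{and}\qquad \mu=\frac{1+\nu}{6+2\kappa}. \label{eq:sigma_mu}
\end{equation}
The two notions of exponent pair in the following statement are defined in Subsection~\ref{sec:not}.

\begin{theorem}\label{th:1}
Let $f$ be a cuspidal newform of level $N$ and nebentypus $\omega$, either holomorphic or a Maa\ss\ form of weight zero.
\begin{enumerate}
\item[(i)] Let $p\nmid 2N$ be a prime, let $q$ be a power of $p$ and let $\chi$ be a primitive character modulo $q$. If $(\kappa,\nu)$ is a $p$-adic exponent pair, then
\[ L(\sigma+it,\chi\otimes f)\ll_{f,p,t,\kappa,\nu,\epsilon}q^{\mu+\epsilon}. \]
\item[(ii)] If $(\kappa,\nu)$ is an exponent pair, then
\[ L(\sigma+it,f)\ll_{f,\kappa,\nu,\epsilon}(1+\abs{t})^{\mu+\epsilon}. \]
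\end{enumerate}
\end{theorem}

In both parts one can take any of the pairs
\begin{equation}
(\kappa,\nu)=\left(\frac{1}{2^j-2},\,1-\frac{j-1}{2^j-2}\right),\qquad j\geq2. \label{eq:pairs}
\end{equation}
The first three are listed below. The last two columns give the exponents that follow by convexity from the Weyl bound and from the main theorem of \cite{HMSS}, respectively.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
(\kappa,\nu)&\sigma&\mu&\frac23(1-\sigma)&\frac{19}{29}(1-\sigma)\\ \hline
(\frac12,\frac12)&\frac{9}{14}&\frac{3}{14}\approx0.2143&0.2381&0.2340\\
(\frac16,\frac23)&\frac{11}{19}&\frac{5}{19}\approx0.2632&0.2807&0.2759\\
(\frac1{14},\frac{11}{14})&\frac{47}{86}&\frac{25}{86}\approx0.2907&0.3023&0.2971\\ \hline
\end{array}
\]
The point $(\frac9{14},\frac3{14})$ lies on the line through $(\frac12,\frac13)$ and $(\frac34,\frac18)$. The point $(\frac{11}{19},\frac5{19})$ lies on the line through $(\frac12,\frac13)$ and $(\frac57,\frac17)$. By the Phragm\'en--Lindel\"of principle, $L(s,f)$ therefore obeys the Hardy--Littlewood bound for $\zeta(s)^2$ in the strip $\frac12\leq\Re(s)\leq\frac9{14}$, and van der Corput's bound for $\zeta(s)^2$ in the strip $\frac12\leq\Re(s)\leq\frac{11}{19}$. For $\frac9{14}\leq\Re(s)\leq1$ we obtain the exponent $\frac35(1-\Re(s))$.

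We deduce Theorem~\ref{th:1} from the following estimate for smooth sums.

\begin{theorem}\label{th:2}
Let $F$ be a smooth function supported in $[\frac12,2]$, and let $M\geq1$. Under the assumptions of Theorem~\ref{th:1}(i) we have
\[ \sum_{m}\lambda(m)\chi(m)F\left(\frac mM\right)\ll_{f,F,p,\kappa,\nu,\epsilon}M^{\sigma}q^{\mu+\epsilon}. \]
Under the assumptions of Theorem~\ref{th:1}(ii) we have
\[ \sum_{m}\lambda(m)m^{it}F\left(\frac mM\right)\ll_{f,F,\kappa,\nu,\epsilon}M^{\sigma}(1+\abs{t})^{\mu+\epsilon}. \]
\end{theorem}

The pair $(\frac12,\frac12)$ gives $M^{\frac9{14}}q^{\frac3{14}+\epsilon}$, which is non-trivial for $M$ beyond $q^{\frac35}$. At the length $M=q^{\frac23}$, where the Weyl bound saves nothing, it saves $q^{\frac1{42}}$. The $j$th pair in \eqref{eq:pairs} improves on the Weyl bound for all $M$ below $q^{1-\frac1{3j}}$.

The theorems fall short of improving the exponent on the critical line itself, because sums of length $q^{1-o(1)}$ are out of reach of the method. It is noted in \cite{HMSS} that better estimates near the length $t^{\frac23}$ would improve the exponent obtained there. We have not carried out this combination.

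The proof starts from known ideas. We view $f$ as a member of a larger family and amplify, as in \cite{DFI93} and \cite{IS95}. For character twists this leads to a sum over integer matrices, as in the work of Bykovski\u{\i} \cite{By96}, Blomer and Harcos \cite{BH08}, Fouvry, Kowalski and Michel \cite{FKM15}, and Yang \cite{Ya}. Our localized archimedean test function is in the spirit of \cite{NV21}. Two further choices produce the gain. First, the family is much smaller than the conductor of the twist, so that the amplifier can be short. Second, we apply the Cauchy--Schwarz inequality in the product of the two diagonal entries, in the manner of Linnik's dispersion method. This removes the twist and leaves ordinary exponential sums over arithmetic progressions. We do not need the Ramanujan conjecture.

\subsection{Notation and prerequisites}\label{sec:not}

We treat the two aspects side by side and write $S$ for the sum in Theorem~\ref{th:2}. In the $t$-aspect we may assume $t>0$, after conjugating if necessary, and we put $q=t$. In both aspects we assume that $q$ is large, since for bounded $q$ Mellin inversion gives $S\ll1$. Implied constants may depend on $f$, $F$, $p$, the exponent pair and the small numbers $\epsilon,\delta>0$. The value of $\epsilon$ may change from one occurrence to the next, and it is always small in terms of $\delta$.

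We write $e(x)=e^{2\pi ix}$. Let $\psi_p$ be the character of $\Q_p$ that is trivial on $\Z_p$ and agrees with $e(\cdot)$ on $\Z[1/p]$. Since $p$ is odd and $\chi$ is primitive, there is $\alpha_\chi\in\Z_p^\times$ such that
\begin{equation}
\chi(1+x)=\psi_p\left(\frac{\alpha_\chi\log(1+x)}{q}\right)\qquad\text{for }x\in p\Z_p. \label{eq:postnikov}
\end{equation}

\emph{Exponent pairs} are understood as in \cite[Chapter~3]{GK91}. We use only the following case of the definition. There are $J\geq1$ and $\epsilon_0>0$ with the following property. Let $Q>0$ and $Y\geq1$, and let $\Phi$ be a smooth real function on an interval $\mathcal I\subset[Y,2Y]$. Suppose that the first $J$ derivatives of $\Phi$ agree with those of $\pm Q(x/Y)^{-\frac12}$ up to a relative error of at most $\epsilon_0$. Then
\begin{equation}
\sum_{x\in \mathcal I\cap\Z}e(\Phi(x))\ll Q^{\kappa}Y^{\nu-\kappa}+\frac YQ. \label{eq:pair_real}
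\end{equation}

For the depth aspect we use a simple variant of the notion in \cite{Mi16}. Let $Q\geq1$ be a power of $p$, and let $J,Z\geq1$. We write $\mathcal F(Q,J,Z)$ for the set of power series $\Phi(x)=\sum_{j\geq0}a_jx^j$ over $\Q_p$ which satisfy $a_j\to0$,
\[ \abs{a_j}_p\leq Q\quad(j\geq1)\qquad\text{and}\qquad \vert\Phi^{(j)}(x)\vert_p\geq\frac QZ\quad(x\in\Z_p,\ 1\leq j\leq J). \]
We call $(\kappa,\nu)$ a \emph{$p$-adic exponent pair} if there is $J$ such that
\begin{equation}
\sum_{0\leq x<Y}\psi_p(\Phi(x))\ll_{p,Z,\epsilon}(QY)^{\epsilon}\left(Q^{\kappa}Y^{\nu-\kappa}+\frac YQ\right) \label{eq:pair_padic}
\end{equation}
for all $Q$, $Z$, all $Y\geq1$ and all $\Phi\in\mathcal F(Q,J,Z)$. In Appendix~\ref{app} we check that the pairs \eqref{eq:pairs} have this property.

Let $G=GL_2^+(\R)/\R_{>0}$, which we identify with $SL_2(\R)$. We put
\[ \bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad \bk(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}, \]
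and use the Haar measure $y^{-2}dx\,dy\,d\theta$ in the coordinates $\bn(x)\ba(y)\bk(\theta)$. A smooth function $h$ on $G$ is called a Schwartz function if it and all its invariant derivatives decay faster than any power of the matrix norm on $SL_2(\R)$. In this case
\[ h^\star(g)=\int_Gh(gg')\overline{h(g')}\,dg' \]
is again a Schwartz function.

The newform $f$, of weight $k\geq0$, lifts to a bounded function $\phi$ on $G$ with the expansion
\begin{equation}
\phi(\bn(x)\ba(y)\bk(\theta))=e^{ik\theta}\sum_{m\neq0}\frac{\lambda(m)}{\sqrt{\abs{m}}}W(\abs{m}y)e(mx). \label{eq:fourier}
\end{equation}
If $f$ is holomorphic, then $W(y)=y^{\frac k2}e^{-2\pi y}$ and $\lambda(m)=0$ for $m<0$. Otherwise $W(y)=\sqrt yK_{it_f}(2\pi y)$ and $\lambda(-m)=\pm\lambda(m)$. In both cases $W(y)>0$ for large $y$. From Rankin--Selberg theory we need the estimates
\begin{equation}
\sum_{m\leq x}\abs{\lambda(m)}^2\ll x\qquad\text{and}\qquad\sum_{\substack{L\leq l\leq2L\\ l\text{ prime}}}\abs{\lambda(l)}^2\gg\frac{L}{\log L}, \label{eq:RS}
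\end{equation}
where the first sum is over positive $m$ and $L$ is large. The second estimate is the prime number theorem for $f\times\overline f$. It follows from the non-vanishing of $L(s,f\times\overline f)$ on $\Re(s)=1$ \cite{Sh81} and the Wiener--Ikehara theorem, with higher prime powers removed by the bound $\frac7{64}$ of \cite{Ki03}.

Let $N'$ be a multiple of $N$, and write $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)$. Then $\phi$ belongs to the space $L^2(\Gamma_0(N')\backslash G,\omega)$ of square integrable functions $P$ with $P(\gamma g)=\omega(\gamma_4)P(g)$ for $\gamma\in\Gamma_0(N')$. For $m\geq1$ prime to $N'$, let $\Delta(m)$ be the set of integer matrices of determinant $m$ with $N'\mid\gamma_3$. The Hecke operators
\[ (T_mP)(g)=\frac1{\sqrt m}\sum_{\gamma\in\Gamma_0(N')\backslash\Delta(m)}\omega(\gamma_1)P(\gamma g) \]
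satisfy $T_m\phi=\lambda(m)\phi$ and $T_m^*=\overline{\omega(m)}T_m$. For primes $l_1,l_2\nmid N'$ we have $T_{l_1}T_{l_2}=T_{l_1l_2}+\mathbf 1_{l_1=l_2}\,\omega(l_1)T_1$.

Finally, we use stationary phase in the form of \cite[Theorems~7.7.5 and~7.7.6]{Ho90}. Let $\varphi(u,z)$ be smooth and real for $u$ and $z$ in compact intervals. Suppose that for each $z$ it has a single critical point $u_z$, which is interior and non-degenerate. If $V$ is smooth and supported in the $u$-interval, then for $\abs{\Lambda}\geq1$ and any $J$ we have
\begin{equation}
\int V(u)e^{i\Lambda\varphi(u,z)}du=\frac{e^{i\Lambda\varphi(u_z,z)}}{\sqrt{\abs{\Lambda}}}\sum_{j<J}\Lambda^{-j}(D_jV)(u_z)+O(\abs{\Lambda}^{-J}). \label{eq:stat}
\end{equation}
Here the $D_j$ are differential operators which depend on the sign of $\Lambda$ and smoothly on $z$. The implied constant involves only finitely many derivatives of $V$.

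\section{An amplified summation inequality}

In this section we bound $S$ in terms of a bilinear form that no longer involves $f$. The outcome is Proposition~\ref{pr:main} at the end of the section. Throughout we fix $\delta>0$ and parameters $L$ and $r$ with
\begin{equation}
q^{\delta}\leq L\leq M,\qquad LM\leq q^{1-\delta},\qquad q^{\delta}\leq r\leq q. \label{eq:range}
\end{equation}
Here $L$ is the length of the amplifier and $r$ is the size of the family. In the depth aspect $r$ is a power of $p$ and we take $N'=Nr$. In the $t$-aspect we take $N'=N$, and $r$ enters through the test function.

\begin{lemma}\label{lm:basic}
There are complex numbers $y_m$, supported on $m=1$ and on products of two primes from $[L,2L]$, with
\begin{equation}
\abs{y_1}+\Big(\sum_{m>1}\abs{y_m}^2\Big)^{\frac12}\ll\frac{q^\epsilon}{L}, \label{eq:y}
\end{equation}
such that every Schwartz function $H$ on $G$ satisfies
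\begin{equation}
\abs{\int_G\phi(g)\overline{H(g)}\,dg}^2\ll N'\,\Big\vert\sum_m\frac{y_m}{\sqrt m}\sum_{\gamma\in\Delta(m)}\omega(\gamma_1)H^\star(\gamma)\Big\vert. \label{eq:basic}
\end{equation}
\end{lemma}

\begin{proof}
Let $l$ run over the primes in $[L,2L]$. None of them divides $N'$. Put
\[ x_l=\frac{\overline{\lambda(l)}}{\sum_{l'}\abs{\lambda(l')}^2}\qquad\text{and}\qquad\mathcal A=\sum_lx_lT_l. \]
Then $\mathcal A\phi=\phi$. The Hecke relations give $\mathcal A\mathcal A^*=\sum_my_mT_m$, where $y_1=\sum_l\abs{x_l}^2$ and $y_m=\sum_{l_1l_2=m}x_{l_1}\overline{x_{l_2}\omega(l_2)}$ for $m>1$. Thus \eqref{eq:y} follows from \eqref{eq:RS}.

Consider the Poincar\'e series $P(g)=\sum_{\gamma\in\Gamma_0(N')}\omega(\gamma_1)H(\gamma g)$, which decays rapidly in the cusps. By unfolding,
\[ \langle\phi,P\rangle=\int_G\phi\overline H\qquad\text{and}\qquad\langle T_mP,P\rangle=\frac1{\sqrt m}\sum_{\gamma\in\Delta(m)}\omega(\gamma_1)H^\star(\gamma). \]
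The Cauchy--Schwarz inequality yields
\[ \abs{\langle\phi,P\rangle}^2=\abs{\langle\phi,\mathcal A^*P\rangle}^2\leq\langle\phi,\phi\rangle\langle\mathcal A\mathcal A^*P,P\rangle. \]
Since $\phi$ is bounded and $N'$ is composed of a fixed set of primes, $\langle\phi,\phi\rangle\ll N'$.
\end{proof}

For later use we note that \eqref{eq:y} implies
\begin{equation}
\sum_m\frac{\abs{y_m}}{\sqrt m}\ll\frac{q^\epsilon}L. \label{eq:y1}
\end{equation}

\subsection{Choosing the test function}

Fix a non-zero function $\Psi\geq0$ in $C_c^\infty(\R_{>0})$, supported so far to the right that
\[ W_\Psi(v)=\int_0^\infty W(vy)\Psi(y)\frac{dy}{y^2} \]
is positive for $v\geq\frac14$. Then $F_1(v)=\sqrt vF(v)/W_\Psi(v)$ is smooth and supported in $[\frac12,2]$.

In the depth aspect we define a Schwartz function $w$ on $\R$ by $\overline{w(x)}=\int F_1(v)e(-vx)dv$, and we set
\begin{align*}
h(\bn(x)\ba(y)\bk(\theta))&=\frac1{2\pi}w(x)\Psi(y)e^{ik\theta},\\
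H(g)&=\frac1{\sqrt q}\sum_{u=1}^q\chi(u)\,h\big(\ba(M)\bn(-u/q)g\big).
\end{align*}
By \eqref{eq:fourier} and Fourier inversion,
\[ \int_G\phi\big(\bn(u/q)\ba(1/M)g\big)\overline{h(g)}\,dg=\frac1{\sqrt M}\sum_m\lambda(m)e\left(\frac{um}q\right)F\left(\frac mM\right). \]
The sum over $u$ produces a Gauss sum, and we obtain $\vert\int\phi\overline H\vert=\abs{S}/\sqrt M$.

In the $t$-aspect we fix a real function $\eta\in C_c^\infty((-1,1))$ with $\int\eta=1$. For $\abs{\theta}\leq\pi$ we set
\[ h(\bn(x)\ba(y)\bk(\theta))=w(x)\Psi(y)\,r\eta(r\theta)e^{ik\theta}\qquad\text{and}\qquad H(g)=h(\ba(M)g). \]
If we take $\overline{w(x)}=\int F_1(v)v^{it}e(-vx)dv$, the same computation gives $\vert\int\phi\overline H\vert=\abs{S}/\sqrt M$. We simplify this choice. Outside a range $x\asymp t$ we integrate by parts. Inside it we substitute $v=tu/(2\pi x)$ and apply \eqref{eq:stat} to the phase $\log u-u$. This shows that, up to an error $O((t+\abs{x})^{-100})$,
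\begin{equation}
w(x)=t^{-\frac12}x^{it}V(x/t), \label{eq:w}
\end{equation}
where $V$ is supported in a fixed compact subset of $\R_{>0}$ and $V^{(j)}\ll_j1$. From now on we take \eqref{eq:w} as the definition of $w$. Since $\phi$ is bounded, in both aspects we have
\begin{equation}
\frac{\abs{S}}{\sqrt M}=\abs{\int_G\phi(g)\overline{H(g)}\,dg}+O(q^{-10}). \label{eq:lhs}
\end{equation}

\subsection{Evaluating the sum over matrices}

We now compute the inner sum in \eqref{eq:basic}, which we denote by $\Sigma(m)$. Here $m\leq4L^2$ lies in the support of $y_m$.

\subsubsection{The depth aspect}

By the definition of $H$,
\[ \Sigma(m)=\frac1q\sum_{u,u'=1}^q\chi(u)\overline{\chi(u')}\sum_{\gamma\in\Delta(m)}\omega(\gamma_1)\,h^\star\big(\ba(M)\bn(-u/q)\gamma\bn(u'/q)\ba(1/M)\big). \]

Consider first the terms with $\gamma_3=0$. Then $\gamma_1\gamma_4=m$, which leaves $O(1)$ choices for the diagonal. The upper right entry of the argument of $h^\star$ is $Mj/q$, where $j=q\gamma_2+\gamma_1u'-\gamma_4u$. For given $j$, the sum over $u$ and $u'$ equals
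\[ \chi(\gamma_1)\overline{\chi(\gamma_4)}\sum_{v\in(\Z/q\Z)^\times}\chi(1-jv). \]
This is at most $q$ in absolute value. It vanishes unless $\frac qp\mid j$, because otherwise the values $1-jv$ are permuted by multiplication with $1+\frac qp$. As $\sqrt m\leq2M$ and $h^\star$ decays rapidly, the terms with $\gamma_3=0$ contribute $O(1)$ to $\Sigma(m)$.

The terms with $\abs{\gamma_3}>q^\epsilon LM$ are negligible. In the remaining terms we write $\gamma_3=sc$, where $s$ is a power of $p$, $p\nmid c$ and $N\mid c$. Then $r\leq s\leq q^{1-\delta/2}$. We put
\[ R=\frac qs,\qquad a=R\gamma_1-cu,\qquad d=R\gamma_4+cu',\qquad b=\frac{ad-R^2m}c. \]
These are integers, and the argument of $h^\star$ is
\begin{equation}
g_s(a,b,c,d)=\begin{pmatrix}a/R&Mb/(R^2s)\\ sc/M&d/R\end{pmatrix}. \label{eq:gs}
\end{equation}

Conversely, let $ad-bc=R^2m$, with $c$ as above. A pair $(u,u')$ comes from some $\gamma\in\Delta(m)$ exactly when $\gamma_1=(a+cu)/R$ and $\gamma_4=(d-cu')/R$ are integers and $\gamma_1\gamma_4\equiv m\pmod{sc}$. The congruence modulo $c$ is automatic. As $u$ runs through the classes modulo $q$ with $R\mid a+cu$, the number $\gamma_1$ runs once through the classes modulo $s$. The same holds for $u'$ and $\gamma_4$. Moreover $\omega(\gamma_1)=\omega(a)\overline{\omega(R)}$. The sum over $u$ and $u'$ is therefore
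\[ \sum_{\substack{\gamma_1,\gamma_4\bmod s\\ \gamma_1\gamma_4\equiv m\ (s)}}\chi(R\gamma_1-a)\overline{\chi(d-R\gamma_4)}=\chi(-a)\overline{\chi(d)}\sqrt s\,K_s(m,ad), \]
where $K_s(m,n)=0$ if $p\mid n$, and otherwise
\begin{equation}
K_s(m,n)=\frac1{\sqrt s}\sum_{x\in(\Z/s\Z)^\times}\chi(1-Rx)\,\overline{\chi}\left(1-\frac{Rm}{nx}\right). \label{eq:Kp}
\end{equation}
We have shown that
\begin{equation}
\Sigma(m)=\sum_s\frac{\sqrt s}q\,\overline{\omega(R)}\sum_{\substack{ad-bc=R^2m\\ N\mid c,\ p\nmid c}}\omega(a)\chi(-a)\overline{\chi(d)}K_s(m,ad)\,h^\star(g_s(a,b,c,d))+O(1), \label{eq:Sigma_p}
\end{equation}
where $s$ runs over the powers of $p$ in $[r,q^{1-\delta/2}]$.

The kernel $K_s$ can be evaluated. We use the power series
\[ \arsinh z=\log\big(z+\sqrt{1+z^2}\big)=\sum_{j\geq0}c_jz^{2j+1},\qquad c_j=\frac1{2j+1}\binom{-1/2}{j}. \]

\begin{lemma}[$p$-adic stationary phase]\label{lm:padic}
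Let $p\nmid mn$, $p^2\mid s$ and $p\mid R$. Then
\[ K_s(m,n)=\sum_{\substack{z\in\Z_p^\times\\ z^2=-m/n}}\varepsilon(z)\,\psi_p\left(-\frac{2\alpha_\chi\arsinh(Rz)}q\right), \]
where $\abs{\varepsilon(z)}=1$, and $\varepsilon(z)$ depends only on $\chi$, $s$ and the class of $z$ modulo $p$. In particular, $\abs{K_s(m,n)}\leq2$.
\end{lemma}

\begin{proof}
Put $y=m/n$. By \eqref{eq:postnikov}, the summand in \eqref{eq:Kp} is $\psi_p(\alpha_\chi\varphi(x)/s)$, where
\[ \varphi(x)=\frac{\log(1-Rx)-\log(1-Ry/x)}R,\qquad\varphi'(x)=-\frac{x^2-2Ryx+y}{x(1-Rx)(x-Ry)}. \]
The Taylor coefficients of $\varphi$ at any unit lie in $\Z_p$. Write $s=p^j$ and $j_0=\lfloor j/2\rfloor$. Summing over classes modulo $p^{j-j_0}$ shows that only those $x$ with $\varphi'(x)\equiv0\pmod{p^{j_0}}$ contribute. By Hensel's lemma, these are the $x$ that are congruent modulo $p^{j_0}$ to one of the simple zeros
\[ x_z=z\rho_z,\qquad\text{where } z^2=-y\text{ and }\rho_z=\sqrt{1+R^2z^2}-Rz. \]
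Since $\rho_z^{-1}-\rho_z=2Rz$, we have $1-Rx_z=\frac12(1+\rho_z^2)$ and $1-Ry/x_z=\frac12(1+\rho_z^{-2})$. Hence
\[ R\varphi(x_z)=2\log\rho_z=-2\arsinh(Rz). \]
Also $\varphi''(x_z)\equiv-2/z\pmod p$ and $3j_0\geq j$, so that
\[ \varphi(x_z+p^{j_0}v)\equiv\varphi(x_z)-p^{2j_0}v^2/z\pmod s. \]
The sum over $v$ modulo $p^{j-j_0}$ gives the factor $\sqrt s$ if $j$ is even. If $j$ is odd, it gives $\sqrt s$ times a normalized quadratic Gauss sum modulo $p$.
\end{proof}

\subsubsection{The $t$-aspect}

In this case we write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $H^\star(\gamma)=h^\star(g)$ for
\begin{equation}
g=\begin{pmatrix}\fa&\fb\\ \fc&\fd\end{pmatrix}=\frac1{\sqrt m}\begin{pmatrix}a&Mb\\ c/M&d\end{pmatrix}\in SL_2(\R). \label{eq:g}
\end{equation}
By \eqref{eq:range}, either $\fc=0$ or $\abs{\fc}t\geq\frac12q^{\delta}$.

\begin{lemma}[Archimedean stationary phase]\label{lm:arch}
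If $\fc=0$, then $h^\star(g)\ll r(1+\abs{\fb})^{-2}$. If $\abs{\fc}t\geq\frac12q^\delta$, then $h^\star(g)=0$ unless
\begin{equation}
\abs{\fc}\ll\frac1r\qquad\text{and}\qquad\frac{\fa}{\fc}\asymp-\frac{\fd}{\fc}\asymp t. \label{eq:support}
\end{equation}
In this region
\[ h^\star(g)=\frac{r}{t\sqrt{\abs{\fc}}}\abs{\frac{\fa}{\fd}}^{it}\exp\left(-2it\sgn(\fc)\arsinh\frac1{\sqrt{\abs{\fa\fd}}}\right)W_0(\fa,\fc,\fd)+O(q^{-100}). \]
The function $W_0$ is supported in a region of the shape \eqref{eq:support}, and all its derivatives with respect to $\log\abs{\fa}$, $\log\abs{\fc}$ and $\log\abs{\fd}$ are bounded.
\end{lemma}

\begin{proof}
We have $g\,\bn(x)\ba(y)\bk(\theta)=\bn(x')\ba(y')\bk(\theta-\vartheta)$, where $x'+iy'=g(x+iy)$ and $\vartheta=\arg(\fc(x+iy)+\fd)\in(-\pi,\pi]$. Put $\eta_1(v)=\int\eta(\theta-v)\eta(\theta)d\theta$. Integrating over $\theta$ gives
\begin{equation}
h^\star(g)=\frac rt\iint\left(\frac{x'}x\right)^{it}V\left(\frac{x'}t\right)\overline{V\left(\frac xt\right)}\Psi(y')\Psi(y)\eta_1(r\vartheta)e^{-ik\vartheta}\frac{dx\,dy}{y^2}. \label{eq:hstar}
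\end{equation}
On the support of the integrand we have $x\asymp x'\asymp t$, $y\asymp y'\asymp1$ and $\vartheta\ll1/r$. It follows that $v=\fc x+\fd$ is positive, that $v\asymp1$, and that $\fc\ll1/r$.

Suppose $\fc=0$. Then $\fa\asymp1$ and $x'=\fa^2x+\fa\fb$. The derivative of $t\log(x'/x)$ with respect to $x/t$ is $-t^2\fa\fb/(xx')$. This has size $\abs{\fb}$, and the higher derivatives are $O(\abs{\fb})$. Two integrations by parts prove the first claim.

Now suppose $\abs{\fc}t\geq\frac12q^\delta$. Then
\[ x=\frac{v-\fd}{\fc},\qquad x'=\frac1{\fc}\left(\fa-\frac v{v^2+\fc^2y^2}\right),\qquad y'=\frac y{v^2+\fc^2y^2},\qquad\vartheta=\arctan\frac{\fc y}v, \]
which implies \eqref{eq:support}. Furthermore,
\[ \frac{x'}x=\abs{\frac{\fa}{\fd}}\cdot\frac{1-(\fa v)^{-1}}{1-v/\fd}\cdot\left(1+\frac{\fc^2y^2}{(\fa v-1)(v^2+\fc^2y^2)}\right). \]
Since $t\fc^2/\abs{\fa}\ll1$, the $it$th power of the last factor does not oscillate. We substitute $v=\abs{\fd/\fa}^{\frac12}u$, put $z=\sgn(\fc)\abs{\fa\fd}^{-\frac12}$ and integrate over $y$. This turns \eqref{eq:hstar} into
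\[ \frac r{t\abs{\fc}}\abs{\frac{\fa}{\fd}}^{it}\int V_1(u;\fa,\fc,\fd)e^{itz\varphi(u,z)}du,\qquad\varphi(u,z)=\frac1z\log\frac{1-z/u}{1+zu}. \]
By the formulae above, $V_1$ is supported in $u\asymp1$ and has bounded derivatives with respect to $u$, $\log\abs{\fa}$, $\log\abs{\fc}$ and $\log\abs{\fd}$.

We have $z\ll q^{-\delta}$, and $\varphi$ is smooth near $z=0$ with $\varphi(u,0)=-u-u^{-1}$. Its only positive critical point is $u_z=z+\sqrt{1+z^2}$, and it is non-degenerate. From $1-z/u_z=\frac12(1+u_z^{-2})$ and $1+zu_z=\frac12(1+u_z^2)$ we get $z\varphi(u_z,z)=-2\arsinh z$. Finally, $\abs{tz}\asymp\abs{\fc}^{-1}\gg q^\delta$. The lemma follows from \eqref{eq:stat} with $\Lambda=tz$ and $J$ large in terms of $\delta$.
\end{proof}

\subsection{Summary}

The two computations lead to sums of the same shape. For $s>0$ put
\[ X_s=\left(\frac{qL}s\right)^2\qquad\text{and}\qquad C_s=\frac{LM}s. \]
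By a \emph{bilinear form of modulus $s$} we mean a sum
\begin{equation}
\mathcal B_s=\sum_{L^2\leq m\leq4L^2}\ \sum_{n\in I}\alpha_m\beta_nK_s(m,n)\sum_{\substack{1\leq\abs{c}\leq q^\epsilon C_s\\ c\mid n-\Theta m}}\varrho_c\,\Omega\left(\frac{n-\Theta m}c\right). \label{eq:B}
\end{equation}
Here $\sum_m\abs{\alpha_m}^2\leq1$, $\abs{\beta_n}\leq1$ and $\abs{\varrho_c}\leq1$. The function $\Omega\colon\R\to\C$ has supremum norm and total variation at most $1$. The remaining data depend on the aspect.
\begin{itemize}
\item In the depth aspect, $s$ is a power of $p$, $K_s$ is given by \eqref{eq:Kp}, $\Theta=(q/s)^2$ and $I=[-q^\epsilon X_s,q^\epsilon X_s]$. The coefficients $\alpha_m$ and $\varrho_c$ vanish on multiples of $p$.
\item In the $t$-aspect, $K_s(m,n)=\exp(\pm2it\arsinh\sqrt{m/\abs{n}})$ with a fixed sign, $\Theta=1$, and $I$ is an interval on which $-n\asymp X_s$.
\end{itemize}

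\begin{prop}\label{pr:main}
Assume \eqref{eq:range}. In both aspects we have
\[ \frac{\abs{S}^2}M\ll q^\epsilon\left(\frac rL+\frac q{L\sqrt r}+\sup\frac{r\sqrt s}{qL^2}\abs{\mathcal B_s}\right), \]
where the supremum is over all bilinear forms of modulus $s$ with $r\ll s\ll q^{1-\delta/2}$.
\end{prop}

\begin{proof}
We combine \eqref{eq:basic} and \eqref{eq:lhs}.

In the depth aspect we have $N'\ll r$, and we insert \eqref{eq:Sigma_p}. By \eqref{eq:y1}, the error term contributes $O(q^\epsilon r/L)$. There are $O(\log q)$ values of $s$, and we fix one. Since $h^\star$ decays rapidly, we may restrict to
\[ a,d\ll q^\epsilon RL_0,\qquad c\ll q^\epsilon L_0M/s,\qquad b\ll q^\epsilon L_0R^2s/M, \]
where $L_0=1$ for $m=1$ and $L_0=L$ otherwise.

Let $m=1$. We have $bc=ad-R^2\neq0$, because $p\nmid ad$. So the divisor bound leaves $O(q^\epsilon R^2)$ terms. By \eqref{eq:y} and Lemma~\ref{lm:padic}, they contribute
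\begin{equation}
\ll q^\epsilon\cdot\frac1L\cdot\frac{r\sqrt s}q\cdot\left(\frac qs\right)^2\ll\frac{q^{1+\epsilon}}{L\sqrt r}. \label{eq:m1}
\end{equation}

For $m>1$ the matrix $L^{-1}g_s(a,b,c,d)$ has determinant in $[1,4]$. On matrices with such a determinant, $h^\star$ agrees with a fixed Schwartz function on $\R^4$. Fourier inversion writes this function as an integral of products of additive characters in the four entries, against a rapidly decaying density. This separates $a$, $b$, $c$ and $d$. The factor depending on $b$, cut off to the range above, has total variation $O(q^\epsilon(1+\abs{\xi}))$, where $\xi$ is the Fourier variable. We collect the terms with $ad=n$ into one coefficient, which is $O(q^\epsilon)$. By \eqref{eq:y}, the sequence $y_m/\sqrt m$ for $m>1$ has $\ell^2$-norm $O(q^\epsilon L^{-2})$. After normalizing the coefficients we arrive at \eqref{eq:B}.

In the $t$-aspect we have $N'\ll1$, and we insert Lemma~\ref{lm:arch}. Since $\sqrt m\leq2M$, the terms with $c=0$ contribute $O(r)$ to $\Sigma(m)$, and hence $O(q^\epsilon r/L)$ in total. At most $O(q^{10})$ matrices with $c\neq0$ satisfy \eqref{eq:support}, so the error terms are negligible. We fix the sign of $c$ and use a smooth dyadic partition of unity to localize to $\abs{\fc}\asymp1/s$, where $r\ll s\ll LM$. Then
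\[ \abs{a}\asymp\abs{d}\asymp\frac{qL_0}s,\qquad\abs{c}\asymp\frac{L_0M}s,\qquad ad<0, \]
and the amplitude in Lemma~\ref{lm:arch} has size $r\sqrt s/q$. The matrices in $\Delta(m)$ with $c\neq0$ correspond to the triples $(a,c,d)$ with $N\mid c$ and $c\mid ad-m$. For $m=1$ the divisor bound again gives \eqref{eq:m1}. For $m>1$ we apply Mellin inversion in $\abs{\fa}$, $\abs{\fc}$ and $\abs{\fd}$, keeping the above ranges of summation. By \eqref{eq:g}, this separates $a$, $c$, $d$ and $m$ at bounded cost. We collect the terms with $ad=n$ and obtain \eqref{eq:B} with $\Omega=1$.
\end{proof}

\section{Application to twisted sums}

In this section we prove Theorem~\ref{th:2} and deduce Theorem~\ref{th:1}. We fix an exponent pair $(\kappa,\nu)$ for the aspect under consideration.

\subsection{Sketch of proof}

The worst case in Proposition~\ref{pr:main} is $s=r$. The term $r/L$ is the bound we aim for, so we need $\mathcal B_r\ll\sqrt{rX_r}$. Square root cancellation in the sum over $m$ would give $\mathcal B_r\ll X_r$. We therefore choose the parameters so that $X_r\asymp r$.

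To exhibit this cancellation we apply the Cauchy--Schwarz inequality with $n$ outside. This removes $\beta_n$, which carries the factor $\chi(a)\overline{\chi(d)}$ or $\abs{a/d}^{it}$. After opening the square, the two divisibility conditions put $n$ in an arithmetic progression of modulus at most about $C_r^2$. The progression has at least about $X_r/C_r^2=(q/M)^2$ terms. Along it, the phase is essentially a multiple of $(\sqrt m-\sqrt{m'})n^{-\frac12}$, in the real or in the $p$-adic sense, so the exponent pair applies. Its saving determines how long the amplifier may be. For $M=q$ the progression has a single term, which is why we gain nothing on the critical line.

\subsection{Correlations of the kernel}

In this subsection and the next we assume \eqref{eq:range} and fix a bilinear form of modulus $s$, with $r\ll s\ll q^{1-\delta/2}$. We abbreviate $X=X_s$, $C=C_s$ and $R=q/s$. Thus $R\gg q^{\delta/2}$.

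\begin{lemma}\label{lm:corr}
Let $m\neq m'$ be integers in $[L^2,4L^2]$, and let $1\leq D\leq X$ be an integer. In the depth aspect assume that $p\nmid mm'D$. Let $\mathcal P$ be the intersection of a subinterval of $I$ with a residue class modulo $D$. Then
\[ \sum_{n\in\mathcal P}K_s(m,n)\overline{K_s(m',n)}\ll q^\epsilon\left(s^\kappa\left(\frac XD\right)^{\nu-\kappa}+\frac{XL^2}{Ds}\right). \]
\end{lemma}

\begin{proof}
We start with the depth aspect. Split $\mathcal P$ into classes modulo $pD$. On a class prime to $p$ we write $n=n_0+pDx$, where $0\leq x<Y$ and $Y\ll q^\epsilon X/D$. Put
\[ U(x)=\left(1+\frac{pDx}{n_0}\right)^{-\frac12}. \]
This power series has coefficients in $\Z_p$ which tend to zero. For $x\in\Z_p$ we have $U(x)\equiv1\pmod p$ and
\begin{equation}
\vert U^{(j)}(x)\vert_p=\abs{p^j\cdot1\cdot3\cdots(2j-1)}_p\gg_{p,j}1. \label{eq:U}
\end{equation}
The square roots of $-m/n$ are the numbers $z_0U(x)$ with $z_0^2=-m/n_0$. Likewise, those of $-m'/n$ are the numbers $z_1U(x)$ with $z_1^2=-m'/n_0$. By Lemma~\ref{lm:padic}, it suffices to bound $\sum_{0\leq x<Y}\psi_p(\Phi(x))$ for
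\begin{align*}
\Phi(x)&=-\frac{2\alpha_\chi}s\sum_{j\geq0}c_jR^{2j}\big(z_0^{2j+1}-z_1^{2j+1}\big)U(x)^{2j+1}\\
&=-\frac{2\alpha_\chi(z_0-z_1)}s\big(U(x)+R\,E(x)\big).
\end{align*}
The numbers $c_jR^{2j-1}$, for $j\geq1$, lie in $\Z_p$ and tend to zero. Hence the same is true of the coefficients of the power series $E$.

Put $Q=s\abs{z_0-z_1}_p$. From $z_0^2-z_1^2=(m'-m)/n_0$ we get
\[ \frac s{3L^2}\leq s\abs{m-m'}_p\leq Q\leq s. \]
If $Q<1$, the claim follows from the trivial bound. Otherwise, \eqref{eq:U} and $\abs{R}_p\ll q^{-\delta/2}$ show that $\Phi\in\mathcal F(Q,J,Z)$ for large $q$, with $Z$ depending only on $p$ and $J$. The claim now follows from \eqref{eq:pair_padic}.

In the $t$-aspect we write $\abs{n}=D(x+x_0)$, where $x\in\Z$ and $0\leq x_0<1$ is fixed. If $X/D$ is bounded, the claim is trivial. Otherwise we split the range of $x$ into $O(1)$ pieces, each contained in some $[Y,2Y]$ with $Y\asymp X/D$. The summand is $e(\Phi(x))$, where
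\[ \Phi(x)=\pm\frac t\pi\sum_{j\geq0}c_j\big(m^{j+\frac12}-m'^{\,j+\frac12}\big)\big(D(x+x_0)\big)^{-j-\frac12}. \]
We have $m/\abs{n}\asymp m'/\abs{n}\asymp R^{-2}$. So each derivative of $\Phi$ agrees, up to a relative error $O(R^{-2}+Y^{-1})$, with that of $\pm Q(x/Y)^{-\frac12}$, where
\[ Q=\frac{t\,\vert\sqrt m-\sqrt{m'}\vert}{\pi\sqrt{DY}}\asymp\frac{s\abs{m-m'}}{L^2}. \]
Thus $s/L^2\ll Q\ll s$, and the claim follows from \eqref{eq:pair_real}.
\end{proof}

\subsection{Cancellation in the bilinear form}

\begin{lemma}\label{lm:bilinear}
We have
\[ \abs{\mathcal B_s}^2\ll q^\epsilon X\left(X+L^2s^\kappa X^{\nu-\kappa}C^{2(1+\kappa-\nu)}+\frac{XL^4}s\right). \]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in $n$,
\[ \abs{\mathcal B_s}^2\ll q^\epsilon X\sum_{m,m'}\abs{\alpha_m\alpha_{m'}}\sum_{c,c'}\abs{\varrho_c\varrho_{c'}}\,\abs{\Xi(m,m',c,c')}, \]
where
\[ \Xi(m,m',c,c')=\sum_{\substack{n\in I\\ c\mid n-\Theta m,\ c'\mid n-\Theta m'}}K_s(m,n)\overline{K_s(m',n)}\,\Omega\left(\frac{n-\Theta m}c\right)\overline{\Omega\left(\frac{n-\Theta m'}{c'}\right)}. \]
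The two congruences are either incompatible or define a single class modulo the least common multiple $D=[c,c']$. By \eqref{eq:range},
\[ D\leq q^{2\epsilon}C^2=q^{2\epsilon}(M/q)^2X\leq X. \]
For $m=m'$ we use the trivial bound $\Xi\ll X/D$. For $m\neq m'$ we remove the two factors $\Omega$ by partial summation, and then apply Lemma~\ref{lm:corr}.

To sum over $c$ and $c'$, we sort by their greatest common divisor $g$. For $0\leq\theta\leq1$ and $C_0\geq1$ this gives
\[ \sum_{1\leq c,c'\leq C_0}[c,c']^{-\theta}\leq\sum_{g\leq C_0}g^{-\theta}\Big(\sum_{c\leq C_0/g}c^{-\theta}\Big)^2\ll C_0^{2-2\theta+\epsilon}. \]
We use this with $\theta=1$ and with $\theta=\nu-\kappa$. Finally, we have $\sum_m\abs{\alpha_m}^2\leq1$ and $\sum_{m,m'}\abs{\alpha_m\alpha_{m'}}\ll L^2$. The lemma follows.
\end{proof}

We insert this into Proposition~\ref{pr:main}. Since $\sqrt{X_s}=qL/s$, we have
\[ \frac{r\sqrt s}{qL^2}\abs{\mathcal B_s}\ll q^\epsilon\,\frac rL\left(\frac{X_s}s+L^2s^{\kappa-1}X_s^{\nu-\kappa}C_s^{2(1+\kappa-\nu)}+\frac{X_sL^4}{s^2}\right)^{\frac12}. \]
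Each term in the bracket decreases with $s$. Under the assumption \eqref{eq:range} we conclude that
\begin{equation}
\frac{\abs{S}^2}M\ll\frac{q^{1+\epsilon}}{L\sqrt r}+q^\epsilon\,\frac rL\left(1+\frac{X_r}r+L^2r^{\kappa-1}X_r^{\nu-\kappa}C_r^{2(1+\kappa-\nu)}+\frac{X_rL^4}{r^2}\right)^{\frac12}. \label{eq:final}
\end{equation}

\subsection{Choosing the parameters}

Define $A$ by
\[ A^{3+\kappa}=q^{1+\nu}M^{1+\kappa-\nu}. \]
In view of \eqref{eq:sigma_mu}, Theorem~\ref{th:2} asserts that $\abs{S}^2\ll q^\epsilon MA$. Since $\delta>0$ can be taken arbitrarily small, it is enough to prove $\abs{S}^2\ll q^{2\delta+\epsilon}MA$.

Two cases are immediate. If $M\leq A$, we use the bound $S\ll M$, which follows from \eqref{eq:RS}. If $A\geq q^{\frac23-2\delta}$, we use $S\ll M^{\frac12}q^{\frac13+\epsilon}$, which follows from \eqref{eq:weyl_q} or \eqref{eq:weyl_t} by Mellin inversion. So we may assume that
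\[ A<M\qquad\text{and}\qquad A<q^{\frac23-2\delta}. \]
The first inequality gives $A^{2+\nu}\geq q^{1+\nu}$, and hence $A\geq q^{\frac35}$. The second gives $M<q$, because $M\geq q$ would imply $A\geq q^{(2+\kappa)/(3+\kappa)}\geq q^{\frac23}$. We choose
\[ L=\frac{q^2}{A^3}\qquad\text{and}\qquad r\asymp\frac{q^2}{A^2}, \]
where $r$ is a power of $p$ in the depth aspect.

Let us verify \eqref{eq:range}. We have $q^{6\delta}\leq L\leq q^{\frac15}\leq M$ and $q^{\frac23}\ll r\ll q^{\frac45}$. From the definition of $A$ and $0\leq\kappa\leq\frac12\leq\nu$ we get
\[ \left(\frac q{LM}\right)^{3+\kappa}=q^\kappa\left(\frac qM\right)^{3\nu-2\kappa}\geq\left(\frac qM\right)^{\frac12}\quad\text{and}\quad L^{3+\kappa}=q^{-\kappa}\left(\frac qM\right)^{3(1+\kappa-\nu)}\leq\left(\frac qM\right)^3. \]
Hence $q/(LM)\geq L^{\frac16}\geq q^\delta$, as required.

With these choices,
\[ \frac rL\asymp A,\qquad\frac q{L\sqrt r}\asymp\frac AL,\qquad X_r\asymp r,\qquad C_r\asymp\frac MA,\qquad\frac{L^4}r\asymp\frac{q^6}{A^{10}}\leq1. \]
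The remaining term in the bracket of \eqref{eq:final} is
\[ L^2r^{\kappa-1}X_r^{\nu-\kappa}C_r^{2(1+\kappa-\nu)}\asymp\left(\frac{q^{1+\nu}M^{1+\kappa-\nu}}{A^{3+\kappa}}\right)^2=1. \]
Thus \eqref{eq:final} gives $\abs{S}^2\ll q^\epsilon MA$. This proves Theorem~\ref{th:2}.

To deduce Theorem~\ref{th:1}, let $V_0$ be a smooth function which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $M_0\asymp q^{10}$ be a power of $2$. A contour shift and the convexity bound give
\[ L(\sigma+it,\chi\otimes f)=\sum_{m\geq1}\frac{\lambda(m)\chi(m)}{m^{\sigma+it}}V_0\left(\frac m{M_0}\right)+O(1). \]
We split the sum into $O(\log q)$ dyadic pieces and apply Theorem~\ref{th:2} with
\[ F(x)=x^{-\sigma-it}\big(V_0(x)-V_0(2x)\big). \]
Each piece is $O(q^{\mu+\epsilon})$, which proves (i). The proof of (ii) is the same, with $m^{-it}$ in the role of $\chi(m)$ and with $x^{-\sigma}$ in place of $x^{-\sigma-it}$.

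\appendix

\section{$p$-Adic exponent pairs}\label{app}

In this appendix we show that the pairs \eqref{eq:pairs} are $p$-adic exponent pairs in the sense of Subsection~\ref{sec:not}. The arguments are standard, compare \cite{HB78} and \cite{Mi16}. We include them because our class of phases differs from the one in \cite{Mi16}.

Let $\Phi\in\mathcal F(Q,J,Z)$ with $J\geq2$. At every point of $\Z_p$, the Taylor coefficients of $\Phi$ of positive order have absolute value at most $Q$. In particular, $\psi_p(\Phi(x))$ has period $Q$. We may assume that $Q$ is large in terms of $p$ and $Z$, since otherwise \eqref{eq:pair_padic} is trivial.

\begin{lemma}\label{lm:B}
The pair $(\frac12,\frac12)$ is a $p$-adic exponent pair. Moreover, for $Q$ large as above, the sum of $\psi_p(\Phi(x))$ over a full period vanishes.
\end{lemma}

\begin{proof}
Let $Q_1$ be the least power of $p$ with $Q_1^2\geq Q$, and let $j\in\Z$. Writing $x=x_0+Q_1x_1$ and summing over $x_1$, we find
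\[ \Big\vert\sum_{x\bmod Q}\psi_p\Big(\Phi(x)+\frac{jx}Q\Big)\Big\vert\leq\frac Q{Q_1}\,\#\Big\{x_0\bmod Q_1\colon\Big\vert\Phi'(x_0)+\frac jQ\Big\vert_p\leq Q_1\Big\}. \]
For $j=0$ the set on the right is empty, because $Q/Z>Q_1$. For general $j$, let $x_0$ and $x_0'$ be two of its elements with $\abs{x_0-x_0'}_p<1/Z$. Then
\[ Q_1\geq\abs{\Phi'(x_0)-\Phi'(x_0')}_p\geq\frac QZ\abs{x_0-x_0'}_p, \]
so that $\abs{x_0-x_0'}_p\leq pZ/Q_1$. Hence the set has $O_{p,Z}(1)$ elements, and all complete sums are $O(\sqrt Q)$. By completion, the sum in \eqref{eq:pair_padic} is $O(\sqrt Q\log Q)$.
\end{proof}

\begin{lemma}\label{lm:A}
If $(\kappa,\nu)$ is a $p$-adic exponent pair, then so is $\big(\frac\kappa{2\kappa+2},\frac{\kappa+\nu+1}{2\kappa+2}\big)$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:pair_padic} holds with the number $J$, and let $\Phi\in\mathcal F(Q,J+1,Z)$. By Lemma~\ref{lm:B} we can discard full periods and assume $Y\leq Q$. Let $P$ be the least power of $p$ exceeding $Z(Q^\kappa Y^{\nu-\kappa})^{1/(\kappa+1)}$. We have to show that the sum in \eqref{eq:pair_padic} is $O(Q^\epsilon\sqrt{YP})$. This is trivial if $P>Y$.

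Otherwise we split the sum into classes modulo $P$ and apply the Cauchy--Schwarz inequality. This gives
\[ \Big\vert\sum_{0\leq x<Y}\psi_p(\Phi(x))\Big\vert^2\ll YP+P\sum_{1\leq h\leq Y/P}\Big\vert\sum_{0\leq x<Y-Ph}\psi_p\big(\Phi(x+Ph)-\Phi(x)\big)\Big\vert. \]
We have $\Phi(x+Ph)-\Phi(x)=Ph\,(\Phi'(x)+Ph\,E(x))$, where the coefficients of $E$ have absolute value at most $Q$. Since $\abs{Ph}_p<1/Z$, this difference lies in $\mathcal F(Q_h,J,Z)$ for $Q_h=Q\abs{h}_p/P$. Note that $Q_h\geq Q/Y\geq1$. We apply \eqref{eq:pair_padic} and use $\sum_{h\leq H}\abs{h}_p^{-1}\ll H\log(2H)$. The right hand side is then
\[ \ll Q^\epsilon\left(YP+Y\left(\frac QP\right)^\kappa Y^{\nu-\kappa}+\frac{PY^2}Q\right)\ll Q^\epsilon\,YP. \qedhere \]
\end{proof}

Starting from Lemma~\ref{lm:B} and applying Lemma~\ref{lm:A} repeatedly, we obtain all the pairs \eqref{eq:pairs}.

\end{document}
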